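\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Rule}{Rule}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP/poly}}

\title{Kernelization Aspects of Edge Deletion: A Five-Vertex Exception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marx and Sandeep conjectured that, for a graph $F$ with at least five vertices,
\textsc{$F$-free Edge Deletion} has a polynomial kernel only if $F$ is complete or has at most
one edge. We disprove this conjecture. Let $F_2$ be obtained from $K_5$ by removing two edges
with a common endpoint. We show that \textsc{$F_2$-free Edge Deletion} has a kernel with
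$O(k^5)$ vertices, where $k$ is the number of deleted edges.

Our starting point is the \textsc{Strong $F$-closure} relaxation of Golovach, Heggernes,
Konstantinidis, Lima and Papadopoulos, which ignores the copies of $F$ created by deletions and
is therefore a hitting set problem. We prove that for $F_2$ the ignored copies can also be
represented by polynomially many vertices. In contrast, we show that \textsc{$F_2$-free Edge
Completion} has no polynomial kernel unless $\collapse$.
\end{abstract}

\section{Introduction}

Which graph modification problems admit polynomial kernels is one of the main classification
questions in parameterized complexity~\cite{survey}. The basic case is that of one forbidden
induced subgraph $F$. A graph is \emph{$F$-free} if none of its induced subgraphs is isomorphic
to $F$.

\medskip\noindent
\begin{tabular}{@{\hspace{\parindent}}l p{0.78\textwidth}}
\multicolumn{2}{@{\hspace{\parindent}}l}{\textsc{$F$-free Edge Deletion}}\\
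\textbf{Input:} & A graph $G$ and an integer $k\ge 0$, which is the parameter.\\
\textbf{Task:} & Decide whether $G-S$ is $F$-free for some $S\subseteq E(G)$ with $|S|\le k$.
\end{tabular}
\medskip

In \textsc{$F$-free Edge Completion} edges are added instead of deleted. Complementing both $G$
and $F$ turns either problem into the other. The deletion problem is FPT for every fixed
$F$~\cite{Cai96}, and it is NP-hard whenever $F$ has at least two edges~\cite{ASS17}. It has a
polynomial kernel for simple reasons if $F$ is complete or has at most one edge. Nontrivial
kernels are known for several graphs on at most four vertices, among them $P_4$~\cite{GHPP13},
the diamond~\cite{CRSY18} and the paw~\cite{CKY20}.

For larger graphs the known results point the other way. Kratsch and Wahlstr\"om~\cite{KW13} gave
the first $F$ for which there is no polynomial kernel unless $\collapse$. Cai and Cai~\cite{CC15}
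proved the same for paths on at least five vertices, for cycles on at least four vertices, and
for all 3-connected graphs that are not complete. Marx and Sandeep then proposed the following
dichotomy.

\begin{conjecture}[{\cite[Conjecture~2]{MS22}}]
Let $F$ have at least five vertices. Then \textsc{$F$-free Edge Deletion} admits a polynomial
kernel exactly when $F$ is complete or has at most one edge.
\end{conjecture}

They showed that lower bounds for nineteen specific graphs, each with five or six vertices, would
imply all the lower bounds that the conjecture asserts. Two of these graphs are $P_3+2K_1$ and its
complement. In this paper we settle both of them, and the second one refutes the conjecture.

For $s\ge0$, let $F_s$ be the join of $K_s$ with $K_2+K_1$. Thus $F_1$ is the paw, and $F_2$ is a
clique on four vertices together with a fifth vertex that has exactly two neighbors in the clique.
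The complement of $F_2$ is $P_3+2K_1$.

Our approach comes from the work of Golovach, Heggernes, Konstantinidis, Lima and
Papadopoulos~\cite{GHKLP18}. In their terminology, a spanning subgraph $H$ of $G$ \emph{satisfies
the $F$-closure} if no vertex set induces $F$ in both $H$ and $G$. They observed that further
deletions never violate this property. Consequently, finding such an $H$ by removing few edges is
a hitting set problem, and it has a polynomial bi-kernel for every fixed $F$. All the difficulty
in kernelizing \textsc{$F$-free Edge Deletion} thus lies in the copies of $F$ that the deletions
create. We treat the two kinds of copies separately. The original copies are handled by the
hitting set reduction, and the created copies by the structure of $F_2$-free graphs.

\begin{itemize}
\item In Section~\ref{sec:del}, we give a kernel with $O(k^5)$ vertices for \textsc{$F_2$-free
Edge Deletion}. The algorithm is deterministic, outputs a subgraph of the input, and does not
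increase $k$. To our knowledge, this is the first polynomial kernel for a graph $F$ on at least
five vertices that is not complete and has at least two edges. Since $F_2$ is 2-connected, the
theorem of Cai and Cai does not extend to 2-connected graphs, even if we require five vertices.
\item In Section~\ref{sec:comp}, we prove that \textsc{$F_2$-free Edge Completion} has no
polynomial compression unless $\collapse$.
\item In Section~\ref{sec:conc}, we show that the optimum of the relaxation can be arbitrarily far
from the optimum of the deletion problem, and we state some questions.
\end{itemize}
Table~\ref{tab} lists the results.

The closest earlier algorithms are the kernels for the paw by Cao, Ke and Yuan~\cite{CKY20} and
by Eiben, Lochet and Saurabh~\cite{ELS19}, and the kernel for the diamond by Cao, Rai, Sandeep and
Ye~\cite{CRSY18}. Sunflower rules like our Rule~\ref{r:forced}, and the shrinking of large cliques
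and complete multipartite subgraphs, are familiar from that line of work. The use of binary trees
to propagate a choice in a lower bound goes back to~\cite{KW13,GHPP13}.

\begin{table}[t]
\centering
\begin{tabular}{|l l l l|}\hline
Forbidden graph & Modification & Kernelization complexity & Reference\\\hline
$F_2$ & deletion & $O(k^5)$ vertices & Theorem~\ref{t:kernel}\\
$F_2$ & completion & no polynomial kernel & Theorem~\ref{t:lower}\\\hline
$P_3+2K_1$ & deletion & no polynomial kernel & Corollary~\ref{c:lower}\\
$P_3+2K_1$ & completion & $O(k^5)$ vertices & Corollary~\ref{c:kernel}\\\hline
\end{tabular}
\caption{Our results. The lower bounds hold unless $\collapse$.}\label{tab}
\end{table}

\section{Preliminaries}

Graphs are finite, simple and undirected, and $G+H$ is the disjoint union of $G$ and $H$. For a
set $S$ of edges, $V(S)$ is the set of their endpoints. A graph is \emph{complete multipartite} if
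its vertices can be partitioned into independent sets, called \emph{parts}, such that vertices
from different parts are adjacent. We allow any number of parts, including zero and one. These are
exactly the $(K_2+K_1)$-free graphs, so they are $F_2$-free.

A set $Q$ of five vertices of $G$ is an \emph{obstruction} if $G[Q]$ is isomorphic to $F_2$. It is
\emph{dense} if $G[Q]$ has at least nine edges. A dense set contains a clique on four vertices.
Note that $G-S$ satisfies the $F_2$-closure if and only if every obstruction of $G$ contains an
edge of $S$.

Consider the finest equivalence relation on $E(G)$ in which the three edges of each triangle are
equivalent. The subgraph formed by the edges of one class and their endpoints is a \emph{sheet} of
$G$. We will often use that a triangle with an edge in a sheet lies entirely in that sheet. A
sheet is \emph{thick} if it contains a $K_4$. Each of the graphs $F_2$, $K_5-e$ and $K_5$ consists
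of a single sheet, and $F_2$ has eight edges. This gives the first observation.

\begin{observation}\label{o:five}
A set that induces $F_2$ in a subgraph of $G$ is an obstruction or a dense set of $G$. If $Q$ is
an obstruction or a dense set of $G$, then all edges of $G[Q]$ lie in one sheet of $G$.
\end{observation}

Hence, if $Q$ induces $F_2$ in $G-S$, or in $C-S$ for some sheet of $G$, then all edges of $G[Q]$
lie in one sheet $C$, and $(G-S)[Q]=(C-S)[Q]$. We obtain the following.

\begin{observation}\label{o:sheets}
Let $S\subseteq E(G)$. Then $G-S$ is $F_2$-free if and only if $C-S$ is $F_2$-free for every sheet
$C$ of $G$.
\end{observation}

Olariu~\cite{Olariu88} proved that a connected paw-free graph with a triangle is complete
multipartite. We need the analogous statement for $F_2$.

\begin{lemma}\label{l:structure}
In an $F_2$-free graph $G$, every thick sheet is an induced complete multipartite subgraph with at
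least four parts.
\end{lemma}

\begin{proof}
Take a $K_4$ in the sheet. Let $A$ be a maximal vertex set that contains it and induces a complete
multipartite graph. Then $G[A]$ has at least four parts. A \emph{transversal} is a set with exactly
one vertex from each part. Every edge of $G[A]$ lies in a transversal, and any two transversals are
joined by a sequence in which consecutive ones differ in one vertex. Transversals are cliques, and
consecutive ones share an edge. So all edges of $G[A]$ belong to our sheet. It remains to prove
that no vertex $w\notin A$ is adjacent to both ends of an edge of $G[A]$.

Suppose that $w$ is such a vertex. If $w$ has two neighbors in a transversal, then it has at most
one non-neighbor there, since two neighbors and two non-neighbors form an obstruction with $w$. It
then has at least three neighbors in this transversal, and at least two in every transversal that
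differs from it in one vertex. By induction, $w$ has at most one non-neighbor in every
transversal. Thus all non-neighbors of $w$ in $A$ lie in one part $P$.

If $P$ contains a neighbor $p$ and a non-neighbor $p'$ of $w$, take $u$ and $v$ from two other
parts. Then $\{u,v,w,p\}$ is a clique in which $p'$ has exactly the neighbors $u$ and $v$, which
is impossible. So $N(w)\cap A$ is $A$ or $A\setminus P$. In both cases $G[A\cup\{w\}]$ is complete
multipartite, contrary to the choice of $A$.
\end{proof}

Finally, we recall the notions from kernelization that we use; see~\cite{book}. A \emph{kernel} is
a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance of
the same problem, whose size and parameter are bounded by a function of $k$. It is
\emph{polynomial} if this function is. In a \emph{polynomial compression} the output may be an
instance of any fixed problem. A \emph{sunflower} is a family of sets any two of which have the
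same intersection, called the \emph{core}.

\begin{proposition}[\cite{ER60}; see \cite{book}]\label{p:sunflower}
A family of more than $d!\,(s-1)^d$ distinct sets of size $d$ contains a sunflower with $s$
members, and one can be found in polynomial time.
\end{proposition}

\begin{proposition}[\cite{BJK14}]\label{p:cross}
Let $\Pi$ be a parameterized problem. Suppose that a polynomial-time algorithm maps any $N$
instances of \textsc{3-SAT} with the same number of clauses to one instance of $\Pi$, which is a
yes-instance if and only if at least one of the formulas is satisfiable. Suppose also that its
parameter is bounded by a polynomial in $\log N$ and the maximum size of a formula. Then $\Pi$ has
no polynomial compression unless $\collapse$.
\end{proposition}

\section{Kernelization of \textsc{$F_2$-free Edge Deletion}}\label{sec:del}

We present four reduction rules and a sequence of lemmata that together yield the kernel. A
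\emph{solution} for $(G,k)$ is a set $S\subseteq E(G)$ with $|S|\le k$ such that $G-S$ is
$F_2$-free. Note that $|V(S)|\le 2k$, and that a vertex outside $V(S)$ has the same neighbors in
$G$ and in $G-S$. Whenever $k=0$ we decide the instance directly, so we assume $k\ge1$. A rule is
applied only if no earlier rule applies. It is \emph{safe} if it produces an equivalent instance
or correctly reports a no-instance.

For every edge $xy$, greedily choose a maximal family $\mathcal M(xy)$ of obstructions that contain
$x$ and $y$ and are pairwise disjoint outside $\{x,y\}$.

\begin{Rule}\label{r:forced}
If $|\mathcal M(xy)|>k$ for an edge $xy$, then delete $xy$ and decrease $k$ by one.
\end{Rule}

The members of $\mathcal M(xy)$ pairwise share only the edge $xy$, and a solution contains an edge
of each of them. So every solution contains $xy$, and the rule is safe.

Suppose that the rule does not apply. Let $D(xy)$ consist of the vertices other than $x$ and $y$
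in the members of $\mathcal M(xy)$. Then $|D(xy)|\le 3k$, and by maximality
\begin{equation}\label{e:D}
\text{every obstruction that contains $x$ and $y$ intersects $D(xy)$.}
\end{equation}
Define
\[
L(xy)=G\bigl[(N(x)\cap N(y))\setminus D(xy)\bigr].
\]
An induced $K_2+K_1$ in $L(xy)$ would form an obstruction with $x$ and $y$,
contradicting~\eqref{e:D}. Hence $L(xy)$ is complete multipartite. For a solution $S$ we write
\[
X(S)=V(S)\cup\bigcup_{xy\in S}D(xy),\qquad\text{so that}\qquad |X(S)|\le 3k^2+2k .
\]

\begin{Rule}\label{r:sheet}
If a sheet of $G$ is $F_2$-free, then delete its edges.
\end{Rule}

This does not change the other sheets, so the rule is safe by Observation~\ref{o:sheets}.

These two rules already bound the number of thick sheets that a solution $S$ can leave. We say
that a thick sheet $B$ of $G-S$ is \emph{attached at} the ordered pair $(x,y)$ if $xy\in S$ and $B$
has an edge $xu$ with $uy\in E(G)$.

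\begin{lemma}\label{l:few}
Suppose that Rules~\ref{r:forced} and~\ref{r:sheet} do not apply, and let $S$ be a solution. Every
thick sheet of $G-S$ is attached at some pair, and at most $5k+1$ thick sheets are attached at any
one pair.
\end{lemma}

\begin{proof}
Suppose that a thick sheet $B$ of $G-S$ is attached at no pair. Then a triangle of $G$ with an edge
in $B$ has no edge in $S$. It is therefore a triangle of $G-S$, and it lies in $B$. Thus $B$ is a
sheet of $G$. It is $F_2$-free by Lemma~\ref{l:structure}, so Rule~\ref{r:sheet} applies, a
contradiction.

Now fix $(x,y)$. For each thick sheet $B$ attached at $(x,y)$, choose an edge $xu$ of $B$ with
$uy\in E(G)$. By Lemma~\ref{l:structure}, it extends to a clique $\{x,u,p,q\}$ of $B$. Put
$U_B=\{u,p,q\}$. Let $B\ne B'$ be two such sheets. The sets $U_B$ and $U_{B'}$ are disjoint,
because no edge at $x$ belongs to two sheets. Moreover, $G-S$ has no edge between $U_B$ and
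$U_{B'}$, because such an edge would form with $x$ a triangle that has edges in both sheets.

At most $5k$ of the sets $U_B$ intersect $V(S)\cup D(xy)$. Suppose that two of them do not, say
$\{u,p,q\}$ and $\{u',p',q'\}$, where $u$ and $u'$ are the chosen neighbors of $y$. These two sets
avoid $V(S)$, so there is no edge between them in $G$ either. By~\eqref{e:D}, the set
$\{x,u,p,q,y\}$ is not an obstruction. Hence $y$ is adjacent to $p$ or $q$, say to $p$. Then
$\{x,y,u,p\}$ is a clique of $G$ in which $u'$ has exactly the neighbors $x$ and $y$. This is an
obstruction that avoids $D(xy)$, contradicting~\eqref{e:D}.
\end{proof}

Next we reduce large cliques. The point is that a large clique determines the vertex set of its
sheet, regardless of the solution. For a clique $K$ with $4k+3$ vertices, let $\Gamma_G(K)$ be the
set of vertices that have at least $2k+2$ neighbors in $K$. Clearly $K\subseteq\Gamma_G(K)$. The
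next lemma holds for every instance, whether or not the previous rules apply.

\begin{lemma}\label{l:gamma}
If $K$ is a clique of $G$ with $4k+3$ vertices and $S$ is a solution for $(G,k)$, then
$(G-S)[\Gamma_G(K)]$ is a thick sheet of $G-S$.
\end{lemma}

\begin{proof}
The set $K_0=K\setminus V(S)$ is a clique of $G-S$ with at least $2k+3\ge5$ vertices. Let $B$ be
the thick sheet that contains it. By Lemma~\ref{l:structure}, $B$ is an induced complete
multipartite subgraph of $G-S$, so it suffices to show that $V(B)=\Gamma_G(K)$.

A vertex of $\Gamma_G(K)$ has two neighbors in $K_0$. It forms with them a triangle of $G-S$, and
so it belongs to $B$. Conversely, the part of a vertex $v\in V(B)$ contains at most one vertex of
$K_0$. Hence $v$ has at least $2k+2$ neighbors in $K_0$.
\end{proof}

Let $t=3k^2+8k+4$, and suppose that one of the graphs $L(xy)$ has at least $t$ parts. Choose a
clique $K^+$ with $t$ vertices in this graph and a subset $K\subseteq K^+$ with $4k+3$ vertices,
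and put $\Gamma=\Gamma_G(K)$. Observe that $K^+\subseteq\Gamma$. A triangle of $G$ is
\emph{crossing} if exactly two of its vertices are in $\Gamma$. A nonempty set
$P\subseteq\Gamma\setminus K$ is \emph{loose} if
\begin{enumerate}
\item[(i)] $P$ is independent,
\item[(ii)] every vertex of $P$ is adjacent to every vertex of $\Gamma\setminus P$, and
\item[(iii)] no vertex of $P$ belongs to a crossing triangle.
\end{enumerate}
By (i) and (ii), a loose set is a component of the complement of $G[\Gamma]$. So we can find one in
polynomial time if it exists.

\begin{Rule}\label{r:clique}
If some $L(xy)$ has at least $t$ parts, define $K^+$, $K$ and $\Gamma$ as above. If there is a
loose set $P$, then delete all edges between $P$ and $\Gamma\setminus P$. Otherwise, report a
no-instance.
\end{Rule}

\begin{lemma}\label{l:clique}
Rule~\ref{r:clique} is safe.
\end{lemma}

\begin{proof}
We first show that a loose set exists if $(G,k)$ has a solution $S$. By
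Lemmata~\ref{l:structure} and~\ref{l:gamma}, $B=(G-S)[\Gamma]$ is a sheet of $G-S$ and is complete
multipartite. It contains the clique $K_1=K^+\setminus V(S)$, so it has at least
$|K_1|\ge t-2k$ parts.

Consider a crossing triangle $\{u,v,w\}$ with $w\notin\Gamma$. No triangle of $G-S$ consists of $w$
and an edge of $B$. This has two consequences: the triangle $\{u,v,w\}$ contains an edge $e\in S$,
and $w$ has at most one neighbor in $K_1$. Discard from $K_1$ this neighbor, the vertices of
$D(e)$, and the at most two vertices that lie in the part of $u$ or the part of $v$. At least
$t-5k-3\ge2$ vertices remain; let $a$ and $b$ be two of them. Then $\{u,v,a,b\}$ is a clique of $G$
in which $w$ has exactly the neighbors $u$ and $v$. By~\eqref{e:D}, this obstruction intersects
$D(e)$. It can do so only in the vertex of the triangle that is not an endpoint of $e$. Hence every
crossing triangle is contained in $X(S)$.

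At most $|X(S)|+|K|\le 3k^2+6k+3<t-2k$ parts of $B$ intersect $X(S)\cup K$. Let $P$ be any other
part. It satisfies (iii) because it avoids $X(S)$, and it satisfies (i) and (ii) because it avoids
$V(S)$. So $P$ is loose.

Now let $P$ be any loose set, and let $G^*$ be the graph produced by the rule. Since
$P\cap K=\emptyset$, the set $K$ is a clique of $G^*$. In $G^*$, the vertices of $P$ have no
neighbor in $K$, and all other vertices keep their neighbors in $K$. Thus
$\Gamma_{G^*}(K)=\Gamma\setminus P$.

Let $S$ be a solution for $(G,k)$. The graph $G^*-S$ is obtained from $G-S$ by deleting edges of
the sheet $(G-S)[\Gamma]$. What remains of this sheet is the complete multipartite graph
$(G-S)[\Gamma\setminus P]$ together with isolated vertices, and this is $F_2$-free. By
Observation~\ref{o:sheets} applied to $G-S$, the graph $G^*-S$ is $F_2$-free. So $S\cap E(G^*)$ is
a solution for $(G^*,k)$.

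Conversely, let $S$ be a solution for $(G^*,k)$. By Lemma~\ref{l:gamma},
$B^*=(G^*-S)[\Gamma\setminus P]$ is a thick sheet of $G^*-S$. The graph $(G-S)[\Gamma]$ arises from
$B^*$ by adding $P$ as a new part, so it is complete multipartite. Furthermore, $G-S$ contains no
crossing triangle. Indeed, such a triangle would avoid $P$ by (iii), and it would be a triangle of
$G^*-S$ with an edge in $B^*$ and a vertex outside $B^*$.

Suppose that $Q$ induces $F_2$ in $G-S$. If this copy has an edge inside $\Gamma$, then
$Q\subseteq\Gamma$, because $F_2$ is a single sheet and there is no crossing triangle. This is
impossible, as $(G-S)[\Gamma]$ is complete multipartite. Otherwise $(G-S)[Q]=(G^*-S)[Q]$, which is
impossible too. Hence $S$ is a solution for $(G,k)$.
\end{proof}

A clique that contains an edge $xy$ lies in $\{x,y\}\cup D(xy)\cup V(L(xy))$. Therefore, when
Rules~\ref{r:forced}--\ref{r:clique} do not apply,
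\begin{equation}\label{e:omega}
\text{every $L(xy)$ has fewer than $t$ parts, and every clique has at most $t+3k+1$ vertices.}
\end{equation}

The last rule deletes vertices. By Observation~\ref{o:five}, it must preserve two kinds of
constraints: those given by obstructions and those given by dense sets. The first kind is the
\textsc{Strong $F_2$-closure} problem. We use its hitting set formulation from~\cite{GHKLP18},
with the standard sunflower reduction applied to vertex sets.

\begin{lemma}\label{l:closure}
In polynomial time we can find a family $\mathcal R$ of at most $120(k+1)^5$ obstructions with the
following property. If $S\subseteq E(G)$, $|S|\le k$, and every member of $\mathcal R$ contains an
edge of $S$, then $G-S$ satisfies the $F_2$-closure.
\end{lemma}

\begin{proof}
Start with the family of all obstructions. While it has more than $120(k+1)^5$ members, find a
sunflower with $k+2$ members by Proposition~\ref{p:sunflower}, and remove one of them. Suppose that
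each of the other $k+1$ members contains an edge of $S$. As $|S|\le k$, some edge of $S$ lies in
two of them. It then lies in the core, and hence in the removed member. The lemma follows by
induction on the number of removals.
\end{proof}

For the second kind, let $Q$ be a dense set and let $u\in Q$. A \emph{substitute for $u$ in $Q$} is
a vertex $v\notin Q$ that has the same neighbors in $Q\setminus\{u\}$ as $u$. We call $u$
\emph{scarce} if there is a dense set $Q\ni u$ in which $u$ has at most $2k$ substitutes. The
scarce vertices can be listed in polynomial time.

\begin{Rule}\label{r:vertex}
If a vertex $u$ is not scarce and belongs to no member of $\mathcal R$, then delete $u$.
\end{Rule}

\begin{lemma}\label{l:vertex}
Rule~\ref{r:vertex} is safe.
\end{lemma}

\begin{proof}
A solution for $(G,k)$ restricts to a solution for $(G-u,k)$. Conversely, let $S$ be a solution for
$(G-u,k)$, and suppose that $Q$ induces $F_2$ in $G-S$. Then $u\in Q$.

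The members of $\mathcal R$ are obstructions of $G-u$, so each contains an edge of $S$. By
Lemma~\ref{l:closure}, $G-S$ satisfies the $F_2$-closure. Thus $Q$ is not an obstruction of $G$,
and by Observation~\ref{o:five} it is dense. Since $u$ is not scarce, it has a substitute
$v\notin V(S)$ in $Q$. We also have $u\notin V(S)$. Therefore $(Q\setminus\{u\})\cup\{v\}$ induces
$F_2$ in $(G-u)-S$, a contradiction.
\end{proof}

It remains to count the scarce vertices. The count uses a solution, but the algorithm does not
need to know one.

\begin{lemma}\label{l:scarce}
If Rules~\ref{r:forced}--\ref{r:clique} do not apply and $(G,k)$ is a yes-instance, then $G$ has at
most
\[
\sigma(k)=3k^2+2k+(2k+5)\bigl(100k^3+10k^2t+4k(5k+1)(t+3k+1)\bigr)=O(k^5)
\]
scarce vertices.
\end{lemma}

\begin{proof}
Fix a solution $S$. We define three types of vertex sets, which we call \emph{groups}. Adjacency
refers to $G$.
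\begin{enumerate}
\item For $xy\in S$ and $z,z'\in V(S)\cup D(xy)$, split $N(x)\cap N(y)$ into at most four groups
according to adjacency to $z$ and $z'$. This gives at most $100k^3$ groups.
\item For $xy\in S$ and $z\in V(S)\cup D(xy)$, split each part of $L(xy)$ into at most two groups
according to adjacency to $z$. By~\eqref{e:omega}, this gives at most $10k^2t$ groups.
\item For each pair $(x,y)$, each thick sheet $B$ of $G-S$ attached at $(x,y)$, and each part $P$
of $B$, split $P\setminus V(S)$ into at most two groups according to adjacency to $y$. By
Lemma~\ref{l:few} and~\eqref{e:omega}, this gives at most $4k(5k+1)(t+3k+1)$ groups.
\end{enumerate}

We claim that for every dense set $Q$ and every $u\in Q\setminus X(S)$, there is a group containing
$u$ whose vertices outside $Q$ are all substitutes for $u$ in $Q$. The claim implies that every
scarce vertex outside $X(S)$ lies in a group with at most $2k+5$ vertices, which proves the lemma.

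\medskip\noindent
\emph{Case 1: $Q$ contains an edge $xy\in S$ such that each of the other three vertices of $Q$ lies
in $N(x)\cap N(y)$ or in $V(S)$.}

Let $Z$ consist of those among the three vertices that belong to $V(S)\cup D(xy)$. The others lie
in $L(xy)$, and $u$ is one of them. If $Z=\{z,z'\}$ has two vertices, then $Q=\{x,y,z,z',u\}$, and
we take the group of type~1 that is defined by $xy,z,z'$ and contains $u$.

Otherwise $|Z|\le1$. Let $z$ be the vertex of $Z$, or let $z=x$ if $Z$ is empty. Take the group of
type~2 that is defined by $xy,z$ and contains $u$. A vertex $v\notin Q$ of this group is adjacent
to $x$ and $y$, and it agrees with $u$ on $z$. It also agrees with $u$ on the remaining vertices of
$Q\setminus\{u\}$, because these lie in $L(xy)$, where $u$ and $v$ are in the same part.

\medskip\noindent
\emph{Case 2: $Q$ contains no such edge.}

We first find a thick sheet $B$ of $G-S$ and a pair $(x,y)$ at which it is attached, such that
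$Q\setminus\{y\}\subseteq V(B)$. If $Q$ contains no edge of $S$, then $Q$ is dense in $G-S$. By
Observation~\ref{o:five} it lies in a thick sheet, and by Lemma~\ref{l:few} this sheet is attached
at some pair.

So suppose that $Q$ contains an edge $xy\in S$. As Case~1 does not hold, some
$z\in Q\setminus V(S)$ is nonadjacent to $x$ or $y$, say to $y$. Since $Q$ is dense, $yz$ is its
only non-edge. An edge of $S$ inside $Q\setminus\{y\}$ would avoid both $y$ and $z$. Its endpoints
would then be adjacent to all other vertices of $Q$, and Case~1 would hold. Hence
$Q\setminus\{y\}$ is a clique of $G-S$, and it lies in a thick sheet $B$. Any vertex of
$Q\setminus\{x,y,z\}$ shows that $B$ is attached at $(x,y)$.

Now $u\in V(B)\setminus V(S)$, because $u\notin V(S)$ and $y\in V(S)$. Take the group of type~3
that is defined by $(x,y),B$ and contains $u$, and let $v\notin Q$ belong to it. Both $u$ and $v$
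have the same neighbors in $G$ as in $G-S$, and they lie in the same part of the induced subgraph
$B$ of $G-S$. So they agree on $Q\setminus\{u,y\}$. They agree on $y$ by the definition of the
group. This proves the claim.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:kernel}
\textsc{$F_2$-free Edge Deletion} has a kernel with $O(k^5)$ vertices.
\end{theorem}

\begin{proof}
Apply Rules~\ref{r:forced}--\ref{r:vertex} exhaustively, recomputing all auxiliary objects after
each application. Every application is safe and takes polynomial time. It either decides the
instance or deletes at least one vertex or edge, so the whole process takes polynomial time.

When no rule applies, every vertex is scarce or belongs to a member of $\mathcal R$. By
Lemmata~\ref{l:closure} and~\ref{l:scarce}, a yes-instance then has at most
$\sigma(k)+600(k+1)^5$ vertices. If there are more vertices, we report a no-instance. Otherwise we
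return the current instance.
\end{proof}

The graph $F_2$ has five vertices and eight edges, so the conjecture of Marx and Sandeep is false.
Complementation gives the corresponding statement for adding edges.

\begin{corollary}\label{c:kernel}
\textsc{$(P_3+2K_1)$-free Edge Completion} has a kernel with $O(k^5)$ vertices.
\end{corollary}

The theorem also completes the classification of the graphs $F_s$. The graph $F_0$ has one edge,
and the paw $F_1$ is covered by~\cite{CKY20}. For $s\ge3$, the graph $F_s$ is 3-connected and not
complete, so the lower bound of~\cite{CC15} applies.

\begin{corollary}
Unless $\collapse$, \textsc{$F_s$-free Edge Deletion} has a polynomial kernel if and only if
$s\le2$.
\end{corollary}

\section{Kernelization complexity of \textsc{$F_2$-free Edge Completion}}\label{sec:comp}

Deleting edges can only split sheets, whereas adding edges can merge them. In this section we use
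Lemma~\ref{l:structure} to force a thick sheet to grow along a branch of a binary tree.

\begin{theorem}\label{t:lower}
\textsc{$F_2$-free Edge Completion} has no polynomial compression unless $\collapse$.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{p:cross}. Let $\varphi_1,\dots,\varphi_N$ be formulas with $m\ge1$
clauses each. By repeating literals, we may assume that every clause has exactly three. Put
\[
h=\lceil\log_2(3N)\rceil,\qquad k=\binom{2+3m(h+1)}{2}.
\]
For $j\in\{1,\dots,m\}$, take a rooted tree $T_j$ of height at most $h$ with $3N$ leaves, in which
every inner node has a left and a right child. Its leaves represent the $3N$ literal occurrences in
the $j$-th clauses of the formulas. Two leaves of different trees \emph{conflict} if they come from
different formulas, or if they represent complementary literals of the same formula. Some
$\varphi_i$ is satisfiable if and only if we can select one leaf from each tree so that no two
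selected leaves conflict.

We build a graph $G$ as follows.
\begin{itemize}
\item There are two adjacent vertices $a$ and $b$.
\item For every node $\nu$ of every tree there are vertices $p_\nu,q_\nu,r_\nu$, called the
\emph{triple} of $\nu$. The only edge inside the triple is $p_\nu q_\nu$.
\item The three vertices of the triple of $\nu$ are adjacent to both vertices of the \emph{base} of
$\nu$. The base of a root is $\{a,b\}$. The base of the left child of a node $\mu$ is
$\{p_\mu,r_\mu\}$, and the base of its right child is $\{q_\mu,r_\mu\}$.
\item For every two conflicting leaves $\lambda\in T_j$ and $\mu\in T_{j'}$ with $j<j'$, there are
$2k+1$ new vertices with neighborhood $\{p_\lambda,r_\mu\}$ and $2k+1$ new vertices with
neighborhood $\{q_\lambda,r_\mu\}$. We call these vertices \emph{guards}.
\end{itemize}
The construction takes polynomial time, and $k$ is polynomial in $m+\log N$.

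Observe that $G-ab$ has no $K_4$. Guards have degree two, so they are in no $K_4$. Among four other
vertices, consider one in the triple of a deepest node $\nu$. Its neighbors among the other three
can only be the two vertices of the base of $\nu$ and one vertex of its own triple. But the two
vertices of a base are nonadjacent in $G-ab$.

Suppose that adding at most $k$ edges to $G$ gives an $F_2$-free graph $G^+$. For any root $\nu$,
the set $\{a,b,p_\nu,q_\nu\}$ is a clique. So the sheet $B$ of $G^+$ that contains $ab$ is thick,
and Lemma~\ref{l:structure} applies to it. Call a node \emph{active} if its triple is contained in
$V(B)$. If the base of a node is an edge of $B$, then the node is active, since each vertex of its
triple forms a triangle with that edge. In particular, all roots are active.

Let $\nu$ be an active inner node. Since $B$ is an induced complete multipartite subgraph and
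contains the edge $p_\nu q_\nu$, it contains $p_\nu r_\nu$ or $q_\nu r_\nu$. So a child of $\nu$ is
active. It follows that every tree has an active leaf.

Suppose that two active leaves $\lambda\in T_j$ and $\mu\in T_{j'}$ with $j<j'$ conflict. As
before, $B$ contains $p_\lambda r_\mu$ or $q_\lambda r_\mu$, and hence it contains the $2k+1$ guards
of that pair. Every vertex of $B$ has degree at least three, because $B$ has at least four parts.
So each of these guards is incident to an added edge, which requires more than $k$ edges. Thus no
two active leaves conflict, and one of the formulas is satisfiable.

For the converse, select one leaf from each tree, with no two in conflict. Let $A$ consist of $a$,
$b$ and the triples of all nodes on the paths from the roots to the selected leaves. Then
$|A|\le 2+3m(h+1)$. We partition $A$ as follows. The sets $\{a\}$ and $\{b\}$ are parts. If the
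path continues from $\nu$ to its right child, then the triple of $\nu$ is split into the parts
$\{q_\nu\}$ and $\{p_\nu,r_\nu\}$. If it continues to the left child or ends in $\nu$, then the
parts are $\{p_\nu\}$ and $\{q_\nu,r_\nu\}$. All parts are independent in $G$. Let $G^+$ be obtained
by adding all missing edges between different parts. We add at most $k$ edges, and $G^+[A]$ is
complete multipartite.

No vertex outside $A$ is adjacent to both ends of an edge of $G^+[A]$. Indeed, a guard has at most
one neighbor in $A$, because the selected leaves do not conflict. A vertex in the triple of a node
$\nu$ outside the paths has neighbors in $A$ only if the parent of $\nu$ is on a path. These
neighbors then form the base of $\nu$, which is one of the parts.

Suppose that $Q$ induces $F_2$ in $G^+$. If this copy has an edge inside $A$, then $Q\subseteq A$,
because $F_2$ is a single sheet. This is impossible, as $G^+[A]$ is complete multipartite.
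Otherwise the copy is a subgraph of $G-ab$, which has no $K_4$. Hence $G^+$ is $F_2$-free.
\end{proof}

\begin{corollary}\label{c:lower}
\textsc{$(P_3+2K_1)$-free Edge Deletion} has no polynomial compression unless $\collapse$.
\end{corollary}

\section{Concluding remarks}\label{sec:conc}

One might hope to derive Theorem~\ref{t:kernel} from the closure relaxation alone, by comparing the
two optimum values. The following example shows that they can be arbitrarily far apart, so the
created copies do require their own treatment.

\begin{proposition}
For every $n\ge2$ there is a graph $G$ with an edge $xy$ such that $G-xy$ satisfies the
$F_2$-closure, while at least $n$ deletions are needed to make $G$ $F_2$-free.
\end{proposition}

\begin{proof}
Take two copies of $K_{n,n,n,n}$ that share exactly two vertices $x$ and $y$, adjacent in both. An
obstruction is 2-connected and lies in neither copy, so it contains $x$ and $y$. Hence $G-xy$
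satisfies the $F_2$-closure.

In the first copy, let $\{x,x_1,\dots,x_{n-1}\}$ be the part of $x$, and let $\{a_1,\dots,a_n\}$
and $\{b_1,\dots,b_n\}$ be the parts that avoid $x$ and $y$. Let $\{c_1,\dots,c_n\}$ be a part of
the second copy that avoids $x$ and $y$. The $n$ obstructions $\{x,y,a_i,b_i,c_i\}$ pairwise share
only the edge $xy$. So if $xy$ is kept, we need $n$ deletions. If $xy$ is deleted, then the $n-1$
sets $\{x,y,x_i,a_i,b_i\}$ induce edge-disjoint copies of $F_2$, and we need $n-1$ more deletions.
\end{proof}

We end with two questions. First, is $F_2$ the only five-vertex exception to the conjectured
dichotomy? A natural graph to examine next is the gem, the join of $K_1$ and $P_4$. It also
consists of a single sheet, although the sheets of gem-free graphs are more varied. Second, how
small can a kernel for \textsc{$F_2$-free Edge Deletion} be? We have no reason to believe that the
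exponent five is optimal. Our results concern only deletion and completion, and we make no claim
about the separate conjecture of~\cite{MS22} on editing.

\end{document}
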